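\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ov}[1]{\overline{#1}}
\title{Abelian Hadamard Difference Sets Do Not Exist\\ for a Positive Proportion of Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime not dividing $m$, and let $G$ be an abelian group of order
$4p^2m^2$ with $\gcd(p-1,\exp G)=2$. We prove that $G$ contains no Hadamard difference
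set if $p>(2m)^{16}$. No self-conjugacy is assumed, and non-naive character values, in
particular those of Gauss type, are allowed. For the primes in question, this extends
McFarland's theorem on groups of order $4p^2$ to an arbitrary cofactor $m$. It follows
that the integers $u$ for which no abelian group of order $4u^2$ contains a Hadamard
difference set have lower density greater than $1/50$. The proof combines a structure
theorem for cyclotomic integers with a Cayley--Bacharach argument in the projective
plane over $\F_p$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec:intro}

Let $G$ be an abelian group of order $4u^2$. A subset $D$ of size $2u^2-u$ is a
\emph{Hadamard difference set (HDS)} of order $u^2$ if $|\chi(D)|=u$ for all nontrivial
characters $\chi$ of $G$. The function $f$ that is $-1$ on $D$ and $1$ elsewhere is then
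a perfect binary array: regarded as an element of $\Z[G]$, it satisfies
\begin{equation}\label{eq:flat}
|\chi(f)|^2=4u^2\qquad\text{for every character $\chi$ of $G$}.
\end{equation}
The basic question of the subject is for which $u$ an abelian HDS exists.
Constructions are known for all $u=2^a3^bw^2$ \cite{xia,chen,dj}.

Few values of $u$ have been ruled out. Turyn's exponent bound \cite{turyn}, the field
descent method \cite{s99,ls} and the recent proof of the circulant Hadamard conjecture
\cite{oai} exclude groups with large cyclic factors. To exclude $u$, however, one must
also treat the groups of small exponent. The main result of this kind is the following.

\begin{result}[McFarland \cite{mcf}]\label{res:mcf}
If $p$ is a prime and an abelian group of order $4p^2$ contains a HDS, then $p\le3$.
\end{result}

McFarland \cite{mcf90} extended this to certain $u=mp$ under self-conjugacy assumptions,
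and Chan \cite{chan} found conditions for the groups $\Z_{2p}^2\times Q$ with $Q$ of
prime power order. For nonabelian groups of order $4p^2$, see \cite{s4p}.
Self-conjugacy serves to show that character values are divisible by prime factors of
$u$. Schmidt \cite{gauss} recently showed that such divisibility can fail. A value
$\chi(D)$ is called \emph{naive} if it is divisible by $u$, and he constructed HDSs in
$\Z_3^2\times H$, with $H$ a $2$-group, that have non-naive \emph{Gauss values}
$\frac u3\sqrt{-3}\,(1\pm\sqrt{-2})$, up to roots of unity. Such numbers are not special
to the prime $3$. If $p\equiv3\pmod 8$ and $p=a^2+2b^2$, then
$m\sqrt{-p}\,(a+b\sqrt{-2})$ has absolute value $mp$ and is not divisible by $p$.
A nonexistence theorem covering all groups of order $4m^2p^2$ has to allow for these
values. We prove such a theorem.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime not dividing $m$, and let $G$ be an abelian group of order
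$4p^2m^2$ with $\gcd(p-1,\exp G)=2$. If $G$ contains a HDS, then
\[
p<(2m)^{16}.
\]
\end{theorem}

This yields a condition on $u$ alone.

\begin{corollary}\label{cor:u}
Suppose that an abelian HDS of order $u^2$ exists. Then every prime divisor $p$ of $u$
with $\gcd(p-1,4u)=2$ satisfies $p<(2u)^{16/17}$. In particular, if $u=2^tp$ with a
prime $p\equiv3\pmod4$, then $t>\frac1{16}\log_2p-1$.
\end{corollary}

\begin{proof}
Write $u=mp$. If $p\mid m$, then $p\le\sqrt u$. Otherwise Theorem~\ref{thm:main} applies
and gives $p<(2m)^{16}$, that is, $p^{17}<(2u)^{16}$.
\end{proof}

The exponent $16/17$ cannot be replaced by a number smaller than $1/2$, since HDSs with
$u=p^2$ exist for all primes $p\equiv3\pmod4$ \cite{xia}. Corollary~\ref{cor:u} is strong
enough to exclude a positive proportion of all orders. To our knowledge, no result of
this kind was known.

\begin{theorem}\label{thm:density}
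The set of positive integers $u$ such that no abelian group of order $4u^2$ contains a
HDS has lower density greater than $1/50$.
\end{theorem}

Equivalently, for these $u$ there is no perfect binary array with $4u^2$ entries, in any
number of dimensions.

\medskip

We prove Theorem~\ref{thm:main} by contradiction. Write $G=P\times K$ with $|P|=p^2$, and
put $\kappa=|K|=4m^2$ and $e=\exp K$. By Result~\ref{res:mcf}, we may take $m\ge2$.
Thus, until the proof of Theorem~\ref{thm:main} is complete, we assume that $f$ satisfies
\eqref{eq:flat} and that
\begin{equation}\label{eq:standing}
\kappa\ge16,\qquad p>\kappa^8,\qquad \gcd(p-1,e)=2.
\end{equation}
Write $\zeta_n=e^{2\pi i/n}$. The case of cyclic $P$ is settled by Turyn's argument
\cite{turyn}. Let $\sum a_ig^i$ be the image of $f$ in $\Z[P]$, where $P=\langle g\rangle$,
so that $|a_i|\le\kappa$. The number $\alpha=\sum a_i\zeta_{p^2}^{\,i}$ satisfies
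$\alpha\ov\alpha=p^2\kappa$. It is divisible by $p$, as $\Z[\zeta_{p^2}]$ has only one
prime above $p$. Hence $a_i\equiv a_{i+p}\pmod p$ for all $i$. Since $p>2\kappa$, these
congruences are equalities, and $\alpha=0$, a contradiction. From now on, $P=\F_p^2$.

\medskip

The paper is organized as follows. In Section~\ref{sec:cyc} we show that every character
value of $f$ is a short sum of powers of $\zeta_p$, possibly multiplied by the quadratic
Gauss sum. Section~\ref{sec:lines} turns this into a formula for $f$ in terms of at most
$\kappa^2$ lines from each parallel class of the affine plane $P$. In
Section~\ref{sec:geom} we show that these lines lie on a few lines and conics of the dual
plane. Conics are eliminated by summing $f$ over their envelopes, so almost all of the
lines belong to a few pencils. In Section~\ref{sec:proofs} we show that this is
incompatible with the trivial character of $K$, and we prove Theorem~\ref{thm:density}.
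The use of line sums and plane geometry goes back to work on groups of order $4p^2$
\cite{mcf,liebler}. Other borrowed ideas are credited where they occur.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cyclotomic Integers}\label{sec:cyc}

For functions $a,b$ on $\F_p$ and $h\in\F_p^*$, put $(a*b)(t)=\sum_ca(c)b(t-c)$ and
$a^{(h)}(t)=a(t/h)$. Let $\delta$ be the indicator function of $\{0\}$ and $\nu$ that of
the nonsquares. Then $\eta=1-\delta-2\nu$ is the quadratic character.

Put $\zeta=\zeta_p$, $R=\Z[\zeta_e]$ and $\OO=R[\zeta]$. A function
$a\colon\F_p\to\Q(\zeta_e)$ satisfies $\sum_c a(c)\zeta^c=0$ if and only if it is
constant. The prime $p$ is unramified in $R$. Each prime $\fp$ of $R$ above $p$ lies
below a unique prime $\fP$ of $\OO$, and $\fp\OO=\fP^{p-1}$ and $v_\fP(1-\zeta)=1$.
The automorphism $\sigma_h$ that fixes $R$ and sends $\zeta$ to $\zeta^h$ fixes $\fP$ and
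acts trivially on $\OO/\fP$. The Gauss sum $\tau=\sum_t\eta(t)\zeta^t$ satisfies
$\tau\ov\tau=p$ and $v_\fP(\tau)=(p-1)/2$.

Following Cassels \cite{cassels}, for $x\in R$ we let $\mathcal M(x)$ be the mean of
$|x'|^2$ over the Galois conjugates $x'$ of $x$. Let $q$ be a positive integer and $\fa$
an ideal of $R$ with $\fa\ov\fa=qR$. If $0\ne x\in\fa$, then $x\ov x/q$ is a totally
positive algebraic integer, and hence
\begin{equation}\label{eq:mean}
\mathcal M(x)\ge q .
\end{equation}

\begin{lemma}\label{lem:sparse}
Let $\fa$ and $q$ be as above, and let $n$ be a positive integer with $4n^2<p$.
If $\beta\in\fa\OO$ and $\beta\ov\beta=nq$, then $\beta=\sum_ca(c)\zeta^c$ for a function
$a\colon\F_p\to\fa$ with at most $n$ nonzero values, and
\[
\sum_c|a(c)|^2=\Bigl|\sum_ca(c)\Bigr|^2=nq .
\]
\end{lemma}

\begin{proof}
Write $\beta=\sum_c a(c)\zeta^c$ with $a(c)\in\fa$. Summing $|\sigma_h(\beta)|^2=nq$ over
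$h\in\F_p^*$ gives
\[
\sum_{\{c,c'\}}|a(c)-a(c')|^2=(p-1)nq,
\]
where the sum is over unordered pairs. By \eqref{eq:mean}, at most $(p-1)n$ pairs have
$a(c)\ne a(c')$. If the most frequent value of $a$ occurs $p-s$ times, there are at least
$ps/2$ such pairs, so $s<2n$. After subtracting this value, we may assume that $a$ has
$s$ nonzero values.

As $\beta\ov\beta=nq$, the function $t\mapsto\sum_ca(c+t)\ov{a(c)}-nq\,\delta(t)$ is
constant. It has at most $s^2<p$ nonzero values, so it is zero. Evaluating at $t=0$ and
summing over $t$ gives the two stated equations. The first of them and \eqref{eq:mean}
show that $s\le n$.
\end{proof}

The next lemma is the only place where we use $\gcd(p-1,e)=2$. The case $j=1$ contains
the Gauss values mentioned in the introduction.

\begin{lemma}\label{lem:structure}
Let $\alpha\in\OO$ with $\alpha\ov\alpha=p^2\kappa$. Then there are $j\in\{0,1\}$, an
ideal $\fa$ of $R$ with $\fa\ov\fa=p^{2-j}R$, and a function $a\colon\F_p\to\fa$ with at
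most $\kappa$ nonzero values, such that
\[
\alpha=\tau^j\sum_ca(c)\zeta^c,\qquad
\sum_c|a(c)|^2=\Bigl|\sum_ca(c)\Bigr|^2=p^{2-j}\kappa .
\]
Moreover, $v_\fP(\alpha)=(p-1)\bigl(j/2+v_\fp(\fa)\bigr)$ for all primes $\fP$ above $p$.
\end{lemma}

\begin{proof}
For $h\in\F_p^*$, put
\[
\beta_h=\kappa\,\sigma_h(\alpha)/\alpha=\sigma_h(\alpha)\ov\alpha/p^2 .
\]
The first expression is integral at the primes above $p$, and the second at all other
primes. So $\beta_h\in\OO$ and $\beta_h\ov{\beta_h}=\kappa^2$. By Lemma~\ref{lem:sparse},
$\beta_h=\sum_ca_h(c)\zeta^c$, where $a_h\colon\F_p\to R$ has at most $\kappa^2$ nonzero
values and $\theta(h)=\kappa^{-1}\sum_ca_h(c)$ has absolute value $1$.

We have $\kappa\beta_{hi}=\beta_h\,\sigma_h(\beta_i)$ for $h,i\in\F_p^*$. Thus the
function $\kappa a_{hi}-a_h*a_i^{(h)}$ is constant. It has at most $\kappa^2+\kappa^4<p$
nonzero values, so it is zero. Summing its values gives $\theta(hi)=\theta(h)\theta(i)$.
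Hence $\theta$ is a homomorphism from $\F_p^*$ to the roots of unity of $\Q(\zeta_e)$,
which form a group of order $e$. Since $\gcd(p-1,e)=2$, we get $\theta=\eta^j$ with
$j\in\{0,1\}$.

Let $\fP$ be a prime above $p$, and write $\alpha=(1-\zeta)^v\varepsilon$ with
$\varepsilon$ a unit at $\fP$. Modulo $\fP$ we have $\sigma_h(\varepsilon)\equiv\varepsilon$
and $(1-\zeta^h)/(1-\zeta)\equiv h$. Therefore
\[
h^v\equiv\sigma_h(\alpha)/\alpha\equiv\theta(h)\equiv h^{j(p-1)/2}\pmod\fP
\]
for all $h$, and so $v\equiv j(p-1)/2\pmod{p-1}$. It follows that $\beta=\alpha/\tau^j$
lies in $\OO$ and that every $v_\fP(\beta)$ is a multiple of $p-1$. Put
$\fa=\prod_{\fp\mid p}\fp^{v_\fP(\beta)/(p-1)}$. Then $\beta\in\fa\OO$,
$\beta\ov\beta=p^{2-j}\kappa$ and $\fa\ov\fa=p^{2-j}R$. Now apply Lemma~\ref{lem:sparse}
to $\beta$.
\end{proof}

We will have to separate the terms with $j=0$ from those with $j=1$ modulo the primes
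dividing $\kappa$. The following lemma does this. It is a variant of the square root
bound for quadratic residue codes \cite[Ch.~16]{ms}.

\begin{lemma}\label{lem:sep}
Let $F$ be a field of characteristic different from $p$, and let $A,B\colon\F_p\to F$
vanish outside a set $S$ with $|S|\le\kappa^2$. If $A+B*\nu$ is constant, then $A=B=0$.
\end{lemma}

\begin{proof}
The map $(c,c')\mapsto c+hc'$ fails to be injective on $S\times S$ for at most
$\frac12|S|^2(|S|-1)^2<(p-1)/2$ elements $h\in\F_p^*$. Choose a nonsquare $h$ for which it
is injective. Since $\nu^{(h)}=1-\delta-\nu$, the function $A^{(h)}-B^{(h)}-B^{(h)}*\nu$
is constant. Convolve it with $B$, convolve $A+B*\nu$ with $B^{(h)}$, and add. We find
that
\[
A*B^{(h)}+B*A^{(h)}-B*B^{(h)}
\]
is constant. It has at most $|S|^2<p$ nonzero values, so it is zero. Its value at
$c+hc'$ gives
\[
A(c)B(c')+B(c)A(c')=B(c)B(c')\qquad(c,c'\in S).
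\]
Suppose $B(c')\ne0$ for some $c'$. Taking $c=c'$ gives $2A(c')=B(c')$, and then $2A=B$
follows. Hence $B*(\delta+2\nu)$ is constant, and so is $B*\eta$. As
$\eta*\eta=\eta(-1)(p\delta-1)$, the function $pB$ is constant, which is impossible
since $|S|<p$. Thus $B=0$. Now $A$ is constant, and so $A=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Line Sums}\label{sec:lines}

We write $X(k)$ for the coefficient of $k$ in an element $X$ of the group algebra of $K$.
For $x\in P$, put $f(x)=\sum_{k\in K}f(x,k)\,k\in\Z[K]$. For each of the $p+1$ parallel
classes of $P=\F_p^2$, fix a nonzero linear form $\ell$ that is constant on its lines.
A \emph{line} is an affine function $L=\ell-c$ with $c\in\F_p$; we identify it with its
zero set. Define
\[
r_\ell(t)=\sum_{\ell(x)=t}f(x),\qquad b=\sum_{x\in P}f(x).
\]
Since two points lie on exactly one line,
\begin{equation}\label{eq:radon}
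p\,f(x)=\sum_\ell r_\ell(\ell(x))-b .
\end{equation}
By \eqref{eq:flat}, $|\chi(b)|^2=p^2\kappa$ for every character $\chi$ of $K$. Hence
$|b(k)|\le p\sqrt\kappa$ for all $k$, by Parseval's identity. We denote the trivial
character of $K$ by $\chi_0$.

\begin{proposition}\label{prop:lines}
There are $y_L,z_L\in\Z[K]$, indexed by the lines $L$, with the following properties.
In each statement $L=\ell-c$, and $\ell$ and $k$ are arbitrary.
\begin{enumerate}
\item[(a)] We have $(y_L,z_L)\ne(0,0)$ for at most $\kappa^2$ values of $c$, and
\[
r_\ell(t)=g_\ell+\sum_c\bigl(y_L\,\delta(t-c)+z_L\,\eta(t-c)\bigr),
\qquad g_\ell=\frac1p\Bigl(b-\sum_cy_L\Bigr)\in\Z[K].
\]
\item[(b)] $y_L\equiv z_L\pmod2$.
\item[(c)] $\sum_c|y_L(k)|\le p\kappa^{3/2}$ and $\sum_c|z_L(k)|\le\sqrt p\,\kappa^{3/2}$.
Moreover, $|y_L(k)|<2p$ and $|z_L(k)|\le\sqrt{p\kappa}$.
\item[(d)] If $z_L\ne0$, then some coefficient of $z_L$ has absolute value at least
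$\sqrt p/\kappa$.
\item[(e)] For every character $\chi$ of $K$, either $\chi(z_L)=0$ for all lines $L$, or
$\chi(y_L)\in pR$ for all lines $L$.
\item[(f)] $\chi_0(z_L)=0$, and the numbers $\beta_L=\chi_0(y_L)/p$ are integers with
$|\beta_L|\le2m$ and $\sum_c\beta_L=\pm2m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\ell$. For a character $\chi$ of $K$, the number
$\alpha=\sum_t\chi(r_\ell(t))\zeta^t$ is a character value of $f$, so
$\alpha\ov\alpha=p^2\kappa$. Let $j$, $\fa$ and $a$ be given by
Lemma~\ref{lem:structure}. Define $y_L,z_L\in\kappa^{-1}R[K]$ through their character
values:
\[
\bigl(\chi(y_L),\chi(z_L)\bigr)=
\begin{cases}(a(c),0)&\text{if }j=0,\\ (0,a(c))&\text{if }j=1.\end{cases}
\]
There are $\kappa$ characters, and each contributes at most $\kappa$ values of $c$. As
$\tau\zeta^c=\sum_t\eta(t-c)\zeta^t$, the formula for $r_\ell(t)$ in (a) holds with some
$g_\ell$ independent of $t$. Summing over $t$ determines $g_\ell$.

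Next we prove integrality. Fix $k$, and put $A(c)=(y_L(k)-z_L(k))/2$ and $B(c)=-z_L(k)$.
The coefficient of $k$ in $r_\ell(t)$ is a sum of $p$ signs, hence odd. Up to an additive
constant, it equals $2(A+B*\nu)(t)$. Thus any two values of $A+B*\nu$ differ by an
integer. For an automorphism $\sigma$ of $\Q(\zeta_e)$, Lemma~\ref{lem:sep} applied to
$\sigma A-A$ and $\sigma B-B$ shows that both vanish. So $A$ and $B$ have rational
values, and their least common denominator $N$ divides $2\kappa$. If a prime $q$ divided
$N$, then $NA+NB*\nu$ would be constant modulo $q$. Lemma~\ref{lem:sep} over $\F_q$ would
give $NA\equiv NB\equiv0\pmod q$, against the minimality of $N$. Hence $N=1$. This shows
that $y_L,z_L\in\Z[K]$, and proves (a) and (b).

By Parseval's identity, $\sum_cy_L(k)^2\le p^2\kappa$ and $\sum_cz_L(k)^2\le p\kappa$.
Together with the Cauchy--Schwarz inequality, this gives three of the bounds in (c). It
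also gives $|g_\ell(k)|\le2\kappa^{3/2}$. Putting $t=c$ in (a), we obtain the remaining
bound
\[
|y_L(k)|\le p+2\kappa^{3/2}+\sqrt p\,\kappa^{3/2}<2p .
\]

If $z_L\ne0$, then some $\chi(z_L)$ is a nonzero element of an ideal $\fa$ with
$\fa\ov\fa=pR$. By \eqref{eq:mean}, one of its conjugates has absolute value at least
$\sqrt p$. This proves (d).

For (e), note that $\alpha\equiv\chi(b)\pmod{1-\zeta}$ for every $\ell$. If
$\chi(b)\notin pR$, then $v_\fP(\alpha)=0$ for some $\fP$ above $p$, and so $j=0$ for
every $\ell$. If $\chi(b)\in pR$, then $v_\fP(\alpha)>0$ for all $\fP$ above $p$. In this
case $\fa\subseteq pR$ whenever $j=0$.

Finally, let $\chi=\chi_0$. Then $\ov\alpha=\sigma_{-1}(\alpha)$, so $v_\fP(\alpha)=p-1$
for all $\fP$ above $p$. Hence $j=0$ and $\fa=pR$, and (f) follows from
Lemma~\ref{lem:structure}.
\end{proof}

Substituting (a) into \eqref{eq:radon} and summing over all lines, we obtain
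\begin{equation}\label{eq:inv}
p\,f(x)=\gamma+\sum_L\bigl(y_L\,\delta(L(x))+z_L\,\eta(L(x))\bigr),
\qquad\gamma=\frac1p\Bigl(b-\sum_Ly_L\Bigr)\in\Z[K].
\end{equation}
By (c), $|\gamma(k)|\le2p\kappa^{3/2}$ for all $k$. Modulo $p$, equation \eqref{eq:inv}
splits into two relations.

\begin{lemma}\label{lem:relations}
For every $k\in K$, the two functions
\[
x\mapsto\sum_Ly_L(k)\,L(x)^{p-1},\qquad x\mapsto\sum_Lz_L(k)\,L(x)^{(p-1)/2}
\]
from $P$ to $\F_p$ are constant.
\end{lemma}

\begin{proof}
Put $Y(x)=\sum_Ly_L\,\delta(L(x))$. For every character $\chi$ of $K$, the value
$\chi(Y(x))$ is independent of $x$ modulo $pR$. This follows from \eqref{eq:inv} in the
first case of Proposition~\ref{prop:lines}(e), and is clear in the second. As
$p\nmid\kappa$, Fourier inversion shows that $Y(x)$ is constant modulo $p\Z[K]$. By
\eqref{eq:inv}, so is $\sum_Lz_L\,\eta(L(x))$. It remains to note that
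$\delta(t)\equiv1-t^{p-1}$ and $\eta(t)\equiv t^{(p-1)/2}$ modulo $p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pencils and Conics}\label{sec:geom}

We identify the affine function $a_1x_1+a_2x_2+a_3$ with the vector $(a_1,a_2,a_3)$. The
lines $L$ and the constant function $L_\infty=1$ then represent the points of a
projective plane $\Pi$ over $\F_p$, the dual plane. Forms are evaluated at these
representatives. We call the lines of $\Pi$ \emph{pencils}. A pencil consists either of
the lines through a point of $P$, or of a parallel class together with $L_\infty$.

We need two standard facts. The first holds because the Hilbert function of a complete
intersection of type $(a,b)$ equals its length $ab$ in all degrees $i\ge a+b-2$; see
\cite{egh}.

\begin{result}\label{res:ci}
Let $X$ be the set of common zeros in the projective plane of two coprime forms of
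degrees $a$ and $b$ over an algebraically closed field. For every $L\in X$ and every
$i\ge a+b-2$, some form of degree $i$ vanishes on $X\setminus\{L\}$ but not at $L$.
\end{result}

\begin{result}[Weil; see \cite{ap} for singular curves]\label{res:weil}
An absolutely irreducible projective plane curve of degree $s$ over $\F_p$ has at most
$p+1+(s-1)(s-2)\sqrt p$ rational points.
\end{result}

It is known that small sets with the Cayley--Bacharach property lie on curves of low
degree \cite{ep}. Related statements are known for words of small weight in the code of
a projective plane \cite{sw}. We include a proof of the version that we use.

\begin{lemma}\label{lem:cb}
Let $d\in\{(p-1)/2,\,p-1\}$. Let $w\colon\Pi\to\F_p$ have support $T$ with
$0<|T|\le\kappa^2(p+1)+1$, and suppose that $\sum_{L\in\Pi}w_LL(x)^d=0$ for all $x\in P$.
Then
\begin{equation}\label{eq:cb}
\sum_{L\in\Pi}w_LQ(L)=0\qquad\text{for every form $Q$ of degree $d$}.
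\end{equation}
Moreover, $T$ lies on a curve $Z$ of degree $n\le3\kappa^2$ whose components are distinct
pencils and nonsingular conics defined over $\F_p$. No conics occur if $d=p-1$.
\end{lemma}

\begin{proof}
The polynomial $\sum w_LL(x)^d$ has degree less than $p$ and vanishes on $\F_p^2$, so it
is zero. The multinomial coefficients of degree $d$ are nonzero modulo $p$. Comparing
coefficients therefore gives \eqref{eq:cb}.

Let $Z$ be a nonzero form over $\ov{\F}_p$ of least degree $n$ that vanishes on $T$. It is
squarefree, and $n(n+1)/2\le|T|$. Hence $n\le2\kappa\sqrt p$, and \eqref{eq:standing}
gives
\[
d-2n\ge0.99\,d\ge0.49\,p .
\]
Let $C$ be an irreducible factor of $Z$, of degree $s$. Write $Z=CZ'$ and put
$T_C=\{L\in T:Z'(L)\ne0\}$. This set lies on $C$, and it is nonempty by the minimality
of $n$. By \eqref{eq:cb},
\begin{equation}\label{eq:cbC}
\sum_{L\in T_C}w_LZ'(L)Q(L)=0\qquad\text{for every form $Q$ of degree $d-n+s$}.
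\end{equation}
Suppose that a form of degree $d-n$ vanishes on $T_C$ and is not divisible by $C$. Apply
Result~\ref{res:ci} to this form and $C$. We obtain a form $Q$ of degree $d-n+s$ that is
nonzero at exactly one point of $T_C$, contradicting \eqref{eq:cbC}. So every form of
degree $d-n$ vanishing on $T_C$ is a multiple of $C$, and
\[
|T_C|\ge\binom{d-n+2}2-\binom{d-n-s+2}2\ge s(d-2n).
\]
The sets $T_C$ are pairwise disjoint. Summing over $C$ gives $0.49\,pn\le|T|$, and hence
$n\le3\kappa^2$.

The curve $C$ has more than $s^2$ rational points. By B\'ezout's theorem it coincides with
its image under the Frobenius map, so it is defined over $\F_p$. Since
$s\sqrt p\le3\kappa^2\sqrt p<0.012\,p$, Result~\ref{res:weil} gives
\[
s\,(0.99\,d-0.012\,p)\le p+1 .
\]
Thus $s\le2$, and $s=1$ if $d=p-1$.
\end{proof}

Both relations of Lemma~\ref{lem:relations} have the form required in Lemma~\ref{lem:cb},
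unless all their coefficients vanish: we take $w_{L_\infty}$ to be the negative of the
constant value. The next lemma shows that only small coefficients occur along a conic.

\begin{lemma}\label{lem:conic}
Fix $k\in K$. Let $Z$ be the curve of degree $n$ given by Lemma~\ref{lem:cb} for
$d=(p-1)/2$ and $w_L\equiv z_L(k)\pmod p$. If $C$ is a conic component of $Z$, then
$|z_L(k)|\le6\kappa^{3/2}$ for all but at most $2n$ of the lines $L$ on $C$.
\end{lemma}

\begin{proof}
There is a basis $E_0,E_1,E_2$ of the affine functions on $P$ such that the rational
points of $C$ are represented by
\[
\Lambda_t=E_0+tE_1+t^2E_2\quad(t\in\F_p),\qquad\Lambda_\infty=E_2 .
\]
Write $\Lambda_t=\lambda_tL_t$, where $\lambda_t\in\F_p^*$ and $L_t$ is a line or
$L_\infty$. Let $Z=CZ'$ with $Z'$ defined over $\F_p$. Then $Z'(\Lambda_t)$ is a nonzero
polynomial in $t$ of degree at most $2n-4$. Call $t$ \emph{good} if $t\in\F_p$,
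$Z'(\Lambda_t)\ne0$ and $L_t\ne L_\infty$. At most $2n$ of the $p+1$ parameters are not
good.

We first show that the integer $\eta(\lambda_t)z_{L_t}(k)$ is the same for all good $t$.
For $0\le i\le p+2-2n$, there is a form $Q$ of degree $d-n+2$ with $Q(\Lambda_t)=t^i$ for
$t\in\F_p$ and $Q(\Lambda_\infty)=0$. Since $\lambda_t^{-d}=\eta(\lambda_t)$, applying
\eqref{eq:cb} to $Z'Q$ gives
\[
\sum_{t\in\F_p}\eta(\lambda_t)\,w_{L_t}\,Z'(\Lambda_t)\,t^i=0\qquad(0\le i\le p+2-2n).
\]
Hence $t\mapsto\eta(\lambda_t)w_{L_t}Z'(\Lambda_t)$ is a polynomial function of degree at
most $2n-4$. On the good parameters, $\eta(\lambda_t)z_{L_t}(k)$ therefore agrees modulo
$p$ with a rational function of degree at most $2n-4$. If this function were not
constant, it would take each value at most $2n$ times. As $|z_L(k)|\le\sqrt{p\kappa}$,
the number of good parameters would be at most
\[
2n\bigl(2\sqrt{p\kappa}+1\bigr)\le18\kappa^{5/2}\sqrt p<p/2,
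\]
which is false. So the function is constant. Since $2\sqrt{p\kappa}<p$, there is an
integer $z$ with $\eta(\lambda_t)z_{L_t}(k)=z$ for all good $t$.

To bound $z$, we sum $f$ over the envelope of the lines $L_t$. Regard affine functions as
linear forms on $\F_p^3$, and $P$ as the plane $L_\infty=1$. For $s\in\F_p$, define
$X_s\in\F_p^3$ by
\[
E_0(X_s)=s^2,\qquad E_1(X_s)=-2s,\qquad E_2(X_s)=1,
\]
so that $\Lambda_t(X_s)=(t-s)^2$. For each $L\in\Pi$, the expression $L(X_s)$ is a nonzero
polynomial $as^2+a's+a''$, and $a'^2-4aa''=0$ exactly when $L$ lies on $C$. Put
$h(s)=L_\infty(X_s)$, and let $S$ be the set of $s\in\F_p$ with $h(s)\ne0$. Then
$|S|\ge p-2$, and $x_s=X_s/h(s)$ is a point of $P$ for $s\in S$.

Take the coefficient of $k$ in \eqref{eq:inv} at $x=x_s$, multiply it by $\eta(h(s))$,
and sum over $s\in S$. Each line contains $x_s$ for at most two values of $s$. Putting
$\Sigma_L=\sum_{s\in S}\eta(L(X_s))$, we obtain
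\[
\Bigl|\sum_Lz_L(k)\,\Sigma_L\Bigr|
\le p^2+p\,|\gamma(k)|+2\sum_L|y_L(k)|
\le p^2+2p^2\kappa^{3/2}+2p(p+1)\kappa^{3/2}.
\]
If $L$ is not on $C$, then $\sum_{s\in\F_p}\eta(L(X_s))\in\{0,\pm1\}$, and so
$|\Sigma_L|\le3$. These lines contribute at most $3(p+1)\sqrt p\,\kappa^{3/2}$ to the sum
on the left. The lines $L_t$ with $t$ not good contribute at most $2np\sqrt{p\kappa}$.
For good $t$, the term $z_{L_t}(k)\Sigma_{L_t}$ equals $z$ times an integer that is at
least $p-3$. Using $n\le3\kappa^2$ and \eqref{eq:standing}, we conclude that
\[
(p+1-2n)(p-3)\,|z|\le5p^2\kappa^{3/2},
\]
and hence $|z|\le6\kappa^{3/2}$.
\end{proof}

\begin{proposition}\label{prop:pencils}
There is a set of at most $6\kappa^3$ pencils whose union contains all but at most
$9\kappa^5$ of the lines $L$ with $y_L\ne0$.
\end{proposition}

\begin{proof}
For each $k\in K$, apply Lemma~\ref{lem:cb} to the nontrivial relations in
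Lemma~\ref{lem:relations}, and collect the pencils that occur. There are at most
$6\kappa^3$ of them. Call a line \emph{exceptional} if it is one of the exceptions in
Lemma~\ref{lem:conic}, for some $k$ and some conic. A curve of degree $n$ has at most
$n/2$ conic components, so there are at most $\kappa(3\kappa^2)^2=9\kappa^5$ exceptional
lines.

Let $y_L\ne0$, and suppose first that $z_L=0$. By Proposition~\ref{prop:lines}(b) and
(c), some $y_L(k)$ is a nonzero even integer of absolute value less than $2p$. It is not
divisible by $p$. So $L$ is in the support of a relation with $d=p-1$, and lies in one of
our pencils.

Now suppose that $z_L\ne0$. By Proposition~\ref{prop:lines}(c) and (d), there is $k$ with
\[
6\kappa^{3/2}<\sqrt p/\kappa\le|z_L(k)|<p .
\]
So $L$ is in the support of the relation with $d=(p-1)/2$ belonging to $k$. By
Lemma~\ref{lem:conic}, $L$ lies in one of our pencils or is exceptional.
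\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the Theorems}\label{sec:proofs}

We now estimate the sum of the integers $\beta_L$ from
Proposition~\ref{prop:lines}(f) in two ways.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\sum_c\beta_{\ell-c}=2m\varepsilon_\ell$ and $\chi_0(b)=2mp\,\varepsilon$ with
$\varepsilon_\ell,\varepsilon\in\{\pm1\}$. Applying $\chi_0$ to \eqref{eq:inv} gives
\begin{equation}\label{eq:triv}
\sum_{k\in K}f(x,k)=\sum_{L\ni x}\beta_L-\omega,\qquad
\omega=\frac{2m}p\Bigl(\sum_\ell\varepsilon_\ell-\varepsilon\Bigr).
\end{equation}
Thus $\omega$ is an integer, and $p$ divides $\sum_\ell\varepsilon_\ell-\varepsilon$.
This number is a sum of $p+2$ signs, so it is odd and equals $\pm p$. Therefore
$|\omega|=2m$ and
\begin{equation}\label{eq:lower}
\Bigl|\sum_L\beta_L\Bigr|\ge2m(p-1).
\end{equation}

On the other hand, the sum of the $\beta_L$ over the lines of any pencil has absolute
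value at most $2\kappa$. For the pencil through a point of $P$ this follows from
\eqref{eq:triv}, and for a parallel class the sum is $\pm2m$. Consider the
$M\le6\kappa^3$ distinct pencils from Proposition~\ref{prop:pencils}, and let $\mu_L$ be
the number of them that contain $L$. Two pencils share at most one line, so
\[
\sum_{\mu_L\ge1}(\mu_L-1)\le\sum_L\binom{\mu_L}2\le\binom M2 .
\]
At most $9\kappa^5$ lines have $\beta_L\ne0$ and $\mu_L=0$, and $|\beta_L|\le2m$ for all
$L$. Hence
\[
\Bigl|\sum_L\beta_L\Bigr|\le2\kappa M+2m\left(\binom M2+9\kappa^5\right).
\]
Comparing this with \eqref{eq:lower} and using $2m=\sqrt\kappa$, we get
\[
p-1\le12\kappa^{7/2}+18\kappa^6+9\kappa^5\le20\kappa^6 .
\]
This contradicts \eqref{eq:standing}. Thus $p<\kappa^8=(2m)^{16}$.
\end{proof}

The assumptions \eqref{eq:standing} are no longer in force.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
In this proof, $p$ runs over the primes congruent to $3$ modulo $4$, and $q$ over the odd
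primes. Put
\[
\rho(p)=\sum_{q\mid p-1}\frac1q,\qquad c=\sum_q\frac1{q(q-1)}<0.3 .
\]
We claim that
\begin{equation}\label{eq:rho}
\sum_{p\le y}\rho(p)\sim c\,\frac y{2\log y}\qquad(y\to\infty).
\end{equation}
For fixed $q$, the number of $p\le y$ with $q\mid p-1$ is asymptotic to
$y/(2(q-1)\log y)$, by the prime number theorem for arithmetic progressions. For all
$q\le\sqrt y$, it is at most $4y/((q-1)\log y)$, by the Brun--Titchmarsh inequality
\cite{mv}. The primes $q>\sqrt y$ contribute at most $y^{-1/2}$ to each $\rho(p)$.
So \eqref{eq:rho} follows by dominated convergence.

Let $x$ be large and $(2x)^{16/17}<p\le x$. At least $\lfloor x/p\rfloor(1-\rho(p))$
positive integers $m\le x/p$ have no odd prime factor in common with $p-1$. For each of
them, $u=mp\le x$ satisfies $\gcd(p-1,4u)=2$ and $p>(2u)^{16/17}$. By
Corollary~\ref{cor:u}, there is no abelian HDS of order $u^2$. Distinct pairs $(m,p)$
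give distinct $u$, as $p>\sqrt x$. By \eqref{eq:rho} and partial summation, the number of
excluded $u\le x$ is at least
\[
x\sum_{(2x)^{16/17}<p\le x}\frac{1-\rho(p)}p-O\Bigl(\frac x{\log x}\Bigr)
=\Bigl(\frac{1-c}2\log\frac{17}{16}+o(1)\Bigr)x .
\]
Finally, $0.35\log(17/16)>0.021>1/50$.
\end{proof}

\begin{remark}
We have not been able to remove the hypothesis $\gcd(p-1,\exp G)=2$ from
Theorem~\ref{thm:main}. Without it, Gauss sums of higher order enter
Lemma~\ref{lem:structure}, and the exponent $(p-1)/2$ in Lemma~\ref{lem:relations} is
replaced by other fractions of $p-1$. The rational function in the proof of
Lemma~\ref{lem:conic} may then have degree comparable to $p$, and need not be constant.
It remains open whether, for every fixed $m$, abelian HDSs with $u=mp$ exist for only
finitely many primes $p$.
\end{remark}

\end{document}
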